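# A short proof of the Demers–Liverani theorem on piecewise hyperbolic surface maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demers and Liverani proved that the transfer operator of a piecewise hyperbolic surface map is quasi-compact on a space of distributions. From this they deduced the statistical properties of the map and their stability. We give a short proof using a simpler norm, which asks only that the integral of a density over a stable curve depend Hölder continuously on the curve. The bound on the essential spectral radius is at least as good as the original one.

## 1. Introduction

**Known results.** For piecewise hyperbolic maps, Pesin [P] constructed SRB measures and Young [Y] proved exponential mixing and the central limit theorem. Following work on Anosov maps [BKL, GL], Demers and Liverani [DL] proved that the transfer operator is quasi-compact. Their main theorem [DL, Proposition 2.7 and Theorem 2.8] also describes the peripheral spectrum, physical measures, correlations and resonances. Their Theorems 2.13 and 2.18 give stability under perturbations and holes.

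Baladi and Gouëzel [BG1, BG2] found a second approach, which also works in higher dimension. It uses Triebel spaces, complex interpolation, Strichartz's multiplier theorem and an invariant class of foliations. The later geometric treatments I know, including the introduction [D] and the recent survey [DL2], keep the Hölder test functions of [DL].

**What is new.** The proof below rests on two observations.

1. The norm needs no test functions, because weights can be inserted by integration by parts.
2. In a Lasota–Yorke inequality for the $n$-th iterate, only the leading coefficient must be controlled as $n$ grows. So we may fix $n$ and consider only very short curves and very close pairs of curves.

These remove the following parts of the original argument.

| Step | [DL] | Here |
|---|---|---|
| Norms | two classes of test functions, a distance between test functions, an adapted atlas | Hölder norm of $W\mapsto\int_Wh$ |
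| Stable estimate | subtraction of averages, tree of long ancestors | a curve is short or it is not |
| Unstable estimate | matching along unstable curves, graph transform, unstable distortion, two comparison lemmas | one Taylor expansion |
| Essential radius | $\max\{\lambda^{-\beta},\rho,\mu_+^q\}$ | $\max\{\lambda^{-\beta},\rho\}$ |

We also replace the invariant manifolds and Hopf argument of [DL] by a second-moment computation. The idea of deducing physical measures from the spectrum alone comes from [BG1, Theorem 33]. Integration over stable curves and the weight $|W|^\alpha$ come from [GL, DL]. Similar norms on line integrals occur in Yang–Mills theory [C].

Beyond textbook facts, we use only the abstract theorems of Hennion and Keller–Liverani, both also used in [DL]. The Banach space of [DL] is replaced, so we do not reprove the inequalities for their particular norms. Theorem A(e) shows that the isolated eigenvalues are intrinsic to the map. Section 9 lists four points where the statements of [DL] need qualification.

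## 2. Setting and main theorem

Let $M$ be a compact Riemannian surface, possibly disconnected or with boundary, with normalized area $m$. We embed $M$ isometrically in $\mathbb R^d$, only in order to subtract points and vectors. Nearby points $x,y$ are joined in $M$ by a path of length at most $C|x-y|$. Write $X_\varepsilon$ for the $\varepsilon$-neighbourhood of $X$, and $\mathrm{Lip}$ for the complex Lipschitz functions. Constants $C,c>0$ do not depend on $n$, while $C_n$ may.

Let $\mathcal S^\pm$ be finite unions of compact $C^1$ arcs. Let $T:M\setminus\mathcal S^+\to M\setminus\mathcal S^-$ be a $C^2$ diffeomorphism such that $T^{\pm1}$ have bounded first and second derivatives. Let $\mathcal S_n^\pm$ be the set where $T^{\pm n}$ is undefined. The transfer operator is
$$\mathcal Lh=(h/|\det DT|)\circ T^{-1}.$$

**(A1) Hyperbolicity.** On an open set $M_0$ with $M\setminus(\mathcal S^+\cup\partial M)\subset M_0\subset M\setminus\partial M$, there are continuous fields of closed cones $C^s,C^u$ with nonempty interiors and $C^s\cap C^u=\{0\}$. The set $M\setminus\mathcal S^+$ consists of finitely many open regions, and on each region the cones extend to the closure with these properties. We have $DT\,C^u\subset C^u$ and $DT^{-1}C^s\subset C^s$. For constants $0<\mu_-\le\mu_+<1<\lambda$,
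$$|DTv|\ge\lambda|v|\ \text{ on }C^u,\qquad \mu_+^{-1}|v|\le|DT^{-1}v|\le\mu_-^{-1}|v|\ \text{ on }C^s.$$

For a unit vector $e\in C^s(x)$, let $a(x,e)\in[c,1]$ be the minimum of $|e\wedge v|$ over unit vectors $v\in C^u(x)$. A *stable curve* is an immersed open $C^2$ arc $W\subset M_0$ of finite length $|W|$, with unit tangent $e$ in the interior of $C^s$ and geodesic curvature $|k_W|<B\,a(x,e)$. The constant $B$ is fixed in Lemma 1. The *pieces* of $T^{-n}W$ are the images of the components of $W\setminus\mathcal S_n^-$.

**(A2) Transversality.** The tangent to an arc of $\mathcal S^-$ at $p$ makes an angle at least $c$ with $C^s(x)$ whenever $|x-p|<c$.

**(A3) Complexity.** There are $n_0\ge1$, $\delta>0$, $L\ge1$ and $\alpha\in(0,1)$ such that $T^{-n_0}W$ has at most $L^{n_0}$ pieces whenever $|W|\le\delta$, and
$$\rho:=L\lambda^{-1}\mu_-^{-\alpha}<1.$$

These are the hypotheses of [DL]. Condition (A3) is the form in which their condition (P1) is used [DL, Convention 2.4].

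**The norms.** Fix $0<\beta\le\alpha$ and put $\tau=\max\{\lambda^{-\beta},\rho\}$. For $A\ge1$, two stable curves $W,\tilde W$ are *$(\varepsilon,A)$-close* if they have regular $C^1$ parametrizations on a common interval with
$$|\tilde\gamma-\gamma|\le\varepsilon,\qquad|\tilde\gamma'-\gamma'|\le A\varepsilon|\gamma'|.$$
These conditions survive a common reparametrization and restriction to a subinterval. Write $h(W)=\int_Wh$ for the arclength integral, and define
$$|h|_w=\sup|h(W)|,\qquad\|h\|_s=\sup\frac{|h(W)|}{|W|^\alpha},\qquad\|h\|_{u,A}=\sup\frac{|h(W)-h(\tilde W)|}{\varepsilon^\beta}.$$
All curves here are stable and have length at most 1. The last supremum is over all $\varepsilon>0$ and all $(\varepsilon,A)$-close pairs. Different values of $A$ give equivalent seminorms.

Put $\|h\|=\|h\|_s+\|h\|_{u,1}$. Then $|h|_w\le\|h\|\le C|h|_{\rm Lip}$. Let $\mathcal B$ be the closure of $\mathrm{Lip}$ in the Banach space of all functions of $W$ with finite norm.

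The *basin* of an invariant probability measure is the set of points whose empirical measures converge to it. The measure is *physical* if its basin has positive area.

**Theorem A.** *Assume (A1)–(A3).*

**(a)** *The space $\mathcal B$ embeds injectively in $\mathrm{Lip}^*$, and its unit ball is totally bounded for $|\cdot|_w$. The operator $\mathcal L$ acts on $\mathcal B$, and for each $\theta\in(\tau,1)$,*
$$|\mathcal L^nh|_w\le C|h|_w,\qquad\|\mathcal L^nh\|\le C\theta^n\|h\|+C|h|_w.\tag{1}$$
*Its spectral radius is 1 and its essential spectral radius is at most $\tau$. The eigenvalues of modulus one have no Jordan blocks. Let $\mathbb V$ be the sum of their eigenspaces.*

**(b)** *The densities $p_n=\frac1n\sum_{k<n}\mathcal L^k1$ converge in $\mathcal B$ to an invariant probability measure $\bar\mu$, and $\bar\mu((\mathcal S_n^\pm)_\varepsilon)\le C_n\varepsilon^\alpha$. Every element of $\mathbb V$ is a measure with bounded density with respect to $\bar\mu$.*

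**(c)** *The physical measures are the finitely many ergodic components $\nu_i$ of $\bar\mu$. They form a basis of $\ker(\mathcal L-1)$. Their basins $\Omega_i$ partition $M$ up to an $m$-null set, and $\bar\mu=\sum m(\Omega_i)\nu_i$. Thus the Birkhoff averages of a continuous $f$ converge $m$-a.e. to one of the values $\nu_i(f)$.*

**(d)** *The maps $T^q$, $q\ge1$, have finitely many physical measures altogether. For suitable $q$, those of $T^q$ form a basis of $\mathbb V$ and are permuted by $T$. The peripheral spectrum is the union of the groups of $r$-th roots of unity, where $r$ runs over the cycle lengths.*

**(e)** *For $f,g\in C^\beta$, the series $F_{f,g}(z)=\sum_{n\ge0}z^n\bar\mu(f\cdot g\circ T^n)$ extends meromorphically to $|z|<1/\tau$, with poles only at reciprocals of eigenvalues. Hence the power spectrum $F_{f,g}(z)+F_{g,f}(1/z)-\bar\mu(fg)$ of centred $f,g$ is meromorphic in $\tau<|z|<1/\tau$.*

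*An eigenvalue of modulus greater than $\tau$ gives a pole for some $f,g\in\mathrm{Lip}$ exactly when its spectral projection is nonzero on $\mathrm{Lip}\cdot\bar\mu$. With $m$ in place of $\bar\mu$, every such eigenvalue gives a pole, and its multiplicity is the rank of the residue as a bilinear form on $\mathrm{Lip}$.*

**(f)** *If $(T,\bar\mu)$ is ergodic, then 1 is a simple eigenvalue. If every $(T^q,\bar\mu)$ is ergodic, then 1 is the only peripheral eigenvalue and $\bar\mu$ is mixing. In that case*
$$|\bar\mu(f\cdot g\circ T^n)-\bar\mu(f)\bar\mu(g)|\le C\sigma^n|f|_{C^\beta}|g|_{C^\beta}$$
*for every $\sigma<1$ exceeding $\tau$ and the moduli of the other eigenvalues. Moreover, every real Hölder observable satisfies the central limit theorem, possibly with zero variance.*

In the estimates of §§3–5, $h$ is a bounded Borel function with $\|h\|<\infty$. The estimates pass to $\mathcal B$ by density.

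## 3. Stable curves and weights

On a piece $V$ of $T^{-n}W$ with unit tangent $e$, put $J_n=|DT^ne|/|\det DT^n|$. A change of variables gives
$$\mathcal L^nh(W)=\sum_V\int_VhJ_n.\tag{2}$$
Functions on a curve are differentiated with respect to arclength. The first lemma is standard.

**Lemma 1.** *If $B$ is large, the following hold for every stable curve $W$.*

*(a) The pieces of $T^{-n}W$ are stable, $J_n\le C_0\lambda^{-n}$, and $|J_n'|\le CJ_n$.*

*(b) If $|W|\le1$, then $W\cap(\mathcal S_n^-)_\varepsilon$ is covered by at most $C_n$ subarcs of length at most $C_n\varepsilon$. In particular, the number of pieces is at most $C_n$.*

*Proof.* (a) Let $e$ be the unit tangent at $y\in T^{-1}W$, and $e_1$ the unit tangent at $Ty$. For a unit vector $v\in C^u(y)$,
$$|\det DT|\,|e\wedge v|=|DTe|\,|e_1\wedge DTv|\ge\lambda|DTe|\,a(Ty,e_1).$$
Hence $J_1(y)\le\lambda^{-1}a(y,e)/a(Ty,e_1)$. This telescopes to the bound on $J_n$.

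The chain rule gives $|k_V|\le\mu_+^2J_1|k_W|+C$. This is less than $\lambda^{-1}Ba(y,e)+C$, which is at most $Ba(y,e)$ for large $B$. So the pieces are stable.

Finally, $\log J_n=\sum_{k<n}\log J_1\circ T^k$, and the $k$-th term has derivative at most $C\mu_+^k$ in modulus.

(b) By (A2), each arc of $\mathcal S^-$ lies locally in the zero set of a $C^1$ function whose derivative along stable curves is at least $c$ in modulus. Finitely many such functions suffice. Cutting $W$ into boundedly many short arcs proves the case $n=1$.

For general $n$, we have
$$x\in(\mathcal S_n^\pm)_\varepsilon\ \Longrightarrow\ T^{\pm k}x\in(\mathcal S^\pm)_{C_n\varepsilon}\ \text{ for some }0\le k<n.\tag{3}$$
To see this, iterate a short path from $x$ to $\mathcal S_n^\pm$ until it first meets $\mathcal S^\pm$. By induction, $T^{-k}W$ has at most $C_k$ pieces, of total length at most $\mu_-^{-k}$. Apply the case $n=1$ to these pieces and map forward by $T^k$. ∎

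For a Lipschitz function $\psi$ on a stable curve $V$ of any length, put
$$[\psi]_V=\sup_V|\psi|+\int_V(|\psi|+|\psi'|).$$

**Lemma 2.** *(a) We have $\left|\int_Vh\psi\right|\le C[\psi]_V\min\{|h|_w,\ |V|^\alpha\|h\|_s\}$.*

*(b) Let $V,\tilde V$ be $(\varepsilon,A)$-close with $A\varepsilon\le1$, and let $K\ge\max\{1,|V|\}$. Let $\psi$ on $V$ and $\tilde\psi$ on $\tilde V$ be $K$-Lipschitz and differ by at most $K\varepsilon$ at corresponding points. Then*
$$\Big|\int_Vh\psi-\int_{\tilde V}h\tilde\psi\Big|\le C[\psi]_V\,\varepsilon^\beta\|h\|_{u,A}+CK^2\varepsilon^\alpha\|h\|_s.$$

*Proof.* Use arclength on $V$ as the parameter, so that $\tilde V$ has speed at most 2. Suppose first that $|V|\le\frac12$. Let $H(t)$ and $\tilde H(t)$ be the integrals of $h$ over the two initial arcs up to parameter $t$. Integration by parts gives
$$\Big|\int\psi\,dH\Big|\le\Big(\sup|\psi|+\int|\psi'|\Big)\sup|H|.$$
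This proves (a). The same inequality holds for $H-\tilde H$, and $|H-\tilde H|\le\varepsilon^\beta\|h\|_{u,A}$. So $\int\psi\,d(H-\tilde H)$ is bounded by the first term in (b).

If $V$ is longer, cut it into arcs of length between $\frac14$ and $\frac12$. On each arc, $\sup|\psi|\le4\int|\psi|+\int|\psi'|$. Summing gives the same two bounds.

It remains to bound $\int(\psi-\tilde\psi)\,d\tilde H$. Cut the parameter interval into at most $3K/\varepsilon$ intervals of length at most $\varepsilon/2$. By (a), each contributes at most $CK\varepsilon\cdot\varepsilon^\alpha\|h\|_s$. ∎

In particular, $\|fh\|\le C|f|_{\rm Lip}\|h\|$, so Lipschitz functions multiply $\mathcal B$.

## 4. The space $\mathcal B$

Write $\langle h,f\rangle=\int hf\,dm$.

**Lemma 3.** *(a) We have $|\langle h,f\rangle|\le C|h|_w|f|_{\rm Lip}$. If $h\ge0$, its integral over a ball of radius $r$ is at most $Cr^{1+\alpha}\|h\|_s$.*

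*(b) For every $\eta>0$ there are finitely many $f_j\in\mathrm{Lip}$ such that, for all $h$,*
$$|h|_w\le\eta\|h\|+\max_j|\langle h,f_j\rangle|.\tag{4}$$

*Proof.* (a) Cover the closure of each region by finitely many charts whose horizontal lines are geodesics and, inside the region, point into the interior of $C^s$. Suppose the line at height $t$ meets $\mathcal S^+\cup\partial M$ in $N(t)$ points. Its part in the region then consists of at most $N(t)+1$ stable curves. By the area formula, $\int N(t)\,dt$ is at most the length of $\mathcal S^+\cup\partial M$ in the chart. A partition of unity, Fubini's theorem and Lemma 2(a) give the first bound.

In a square of side $Cr$, the same count gives $\int(N+1)\,dt\le Cr$. Each segment contributes at most $Cr^\alpha\|h\|_s$, which gives the second bound.

(b) Shorten each stable curve of length at most 1 by less than $\varepsilon$, so that its length is a multiple of $\varepsilon$. By Arzelà–Ascoli, there are finitely many $W_j$ such that each shortened curve is empty or $(\varepsilon,1)$-close to some $W_j$. Hence
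$$|h|_w\le\varepsilon^\beta\|h\|+\max_j|h(W_j)|.$$

It remains to approximate each functional $h\mapsto h(W)$, in the dual norm, by some $\langle\cdot,f\rangle$. After trimming its ends and subdividing, we may assume that $W$ is a graph in a chart and is relatively compact in a stable curve. Its small vertical translates $W_t$ are then stable and $(C|t|,1)$-close to $W$.

Let $\chi$ be a smooth probability density supported in $|t|<r$. Let $\psi$ be a smooth cutoff in the horizontal coordinate, of variation 2, that vanishes near the ends of $W$ and equals 1 except within $r$ of them. Then
$$\int\chi(t)\int_{W_t}h\psi\;dt=\langle h,f\rangle$$
for a $C^1$ function $f$ independent of $h$. By Lemma 2(a), this differs from $h(W)$ by at most $Cr^\beta\|h\|$. ∎

Inequality (4) gives both the injectivity and the total boundedness in Theorem A(a).

**Lemma 4.** *If $f\in\mathrm{Lip}$, then $\mathcal Lf\in\mathcal B$.*

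*Proof.* The function $\mathcal Lf\cdot\min\{1,\operatorname{dist}(\cdot,\mathcal S^-)/r\}$ is Lipschitz. Let $e_r$ be its difference from $\mathcal Lf$. By Lemma 1(b), $|e_r(W)|\le C\min\{|W|,r\}$.

Take an $(\varepsilon,1)$-close pair with $\varepsilon\le r$, parametrized by arclength on $W$. The parameters with $\gamma(t)\in(\mathcal S^-)_{C\varepsilon}$ have measure at most $C\varepsilon$. At the other parameters, the two integrands differ by at most $C\varepsilon/r$, and both vanish outside a set of measure $Cr$. So for all $\varepsilon$,
$$|e_r(W)-e_r(\tilde W)|\le C\min\{\varepsilon,r\}.$$
Thus $\|e_r\|\le Cr^{1-\alpha}\to0$. ∎

## 5. The Lasota–Yorke inequality

Define
$$Z_n(W)=\sum_V\sup_VJ_n+\mathcal L^n1(W),\qquad Z_n=\sup_{|W|\le1}Z_n(W).$$
Lemma 1 gives $Z_n\le C_n$. It also gives, for any subarc $V'$ of a piece and any $y\in V'$,
$$[J_n]_{V'}\le J_n(y)+C\int_{V'}J_n.\tag{5}$$
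In particular, $\sum_V[J_n]_V\le CZ_n(W)$. The next lemma is the classical recursion of Lasota and Yorke [LY].

**Lemma 5.** *There are $\delta_n>0$ such that $Z_n(W)\le C(L/\lambda)^n$ whenever $|W|\le\delta_n$. Moreover, $Z_n\le C\max_{k\le n}|\mathcal L^k1|_w$.*

*Proof.* Iterate (A3), and use Lemma 1(b) for the fewer than $n_0$ remaining steps. This shows that a sufficiently short curve has at most $CL^n$ pieces. Since $\mathcal L^n1(W)\le C_n|W|$, the first claim follows.

As $L<\lambda$, we can fix $N$ with $Z_N(W)\le\frac12$ whenever $|W|\le\delta_N$. Now take any $W$ with $|W|\le1$, and put $z_n=\sum_V\sup_VJ_n$. Cut the pieces longer than $\delta_N$ into arcs of length between $\delta_N/2$ and $\delta_N$. On these arcs, $\sup J_n\le C\int J_n$. Since $J_{n+N}=J_N\cdot J_n\circ T^N$,
$$z_{n+N}\le\tfrac12z_n+C\mathcal L^n1(W).$$
Iterating proves the second claim. ∎

**Proposition 6.** *For stable curves of length at most 1,*
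$$|\mathcal L^nh(W)|\le CZ_n(W)\min\{|h|_w,\ \mu_-^{-\alpha n}|W|^\alpha\|h\|_s\}.\tag{6}$$
*For each $n$ there is $A=A_n$ such that, if $W,\tilde W$ are $(\varepsilon,A)$-close, then*
$$\frac{|\mathcal L^nh(W)-\mathcal L^nh(\tilde W)|}{\varepsilon^\beta}\le C\lambda^{-\beta n}\big(Z_n(W)+Z_n(\tilde W)\big)\|h\|_{u,A}+C_n\|h\|_s.\tag{7}$$

*Proof.* Inequality (6) follows from (2) and Lemma 2(a), because $|V|\le\mu_-^{-n}|W|$.

For (7), fix $n$. Constants in $O(\cdot)$ may depend on $n$, but not on $A$ or $\varepsilon$. By (6), we may assume that $\varepsilon$ is as small as we like in terms of $n$ and $A$. Also by (6), we may discard $O(1)$ arcs of length $O(\varepsilon)$ from either curve, since they contribute $O(\varepsilon^\alpha)\|h\|_s$.

*Step 1: cutting.* Parametrize the pair by arclength on $W$. Cut the parameter interval wherever $\gamma$ or $\tilde\gamma$ meets $\mathcal S_n^-$. This gives $O(1)$ intervals $I$.

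Call $t$ *safe* if $\gamma(t)\notin(\mathcal S_n^-)_{C\varepsilon}$. For a suitable $C$, a path of length at most $C\varepsilon$ then joins $\gamma(t)$ to $\tilde\gamma(t)$ and avoids $\mathcal S_n^-$. By Lemma 1(b), the unsafe parameters have measure at most $K\varepsilon$, with $K=O(1)$.

Discard the intervals of length at most $2K\varepsilon$. In any other interval $I$, each $t$ is within $2K\varepsilon$ of a safe parameter in $I$. Travel along $W$ to that parameter, cross over, and return along $\tilde W$. This joins $\gamma(t)$ to $\tilde\gamma(t)$ by a path of length $O(\varepsilon)$ that avoids $\mathcal S_n^-$.

*Step 2: Taylor expansion.* On $I$, put $y=T^{-n}\gamma$ and $\tilde y=T^{-n}\tilde\gamma$. Reparametrize so that $|y'|=1$; then $|\gamma'|\le1$. Let $D$ be $DT^{-n}(\gamma(t))$, extended by zero on the normal space of $M$. Taylor's formula along the path from Step 1 gives
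$$\tilde y-y=D(\tilde\gamma-\gamma)+O(\varepsilon^2),\qquad\tilde y'-y'=D(\tilde\gamma'-\gamma')+O(\varepsilon).$$

Let $\pi$ be the orthogonal projection onto $(y')^\perp$. The map $\pi D$ kills the unit tangent $e$ of $W$. It sends the unit normal of $W$ in $M$ to a vector of length $|\det DT^{-n}|/|De|=J_n$. Therefore
$$\|\pi D\|=J_n\le C_0\lambda^{-n}.$$

We remove the tangential displacement by sliding $y$ along itself. Put
$$u=(\tilde y-y)\cdot y',\qquad\hat y(t)=y(t+u(t)).$$
Then $u=O(\varepsilon)$ and $u'=(\tilde y'-y')\cdot y'+O(\varepsilon)=O(A\varepsilon)$. After we discard arcs of length $O(\varepsilon)$ at both ends, $\hat y$ parametrizes the rest of $y(I)$ with speed at least $\frac12$. Since $y''$ is bounded,
$$\tilde y-\hat y=\pi(\tilde y-y)+O(\varepsilon^2),\qquad\tilde y'-\hat y'=\pi(\tilde y'-y')+O(\varepsilon).$$
Hence
$$|\tilde y-\hat y|\le C_0\lambda^{-n}\varepsilon+O(\varepsilon^2),\qquad|\tilde y'-\hat y'|\le C_0\lambda^{-n}A\varepsilon+O(\varepsilon).$$
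Choose first $A$ large and then $\varepsilon$ small. The curves $\hat y,\tilde y$ are then $(4C_0\lambda^{-n}\varepsilon,A)$-close.

*Step 3: summing.* The weight $|\det DT^{-n}|/|De|$ is Lipschitz in the direction $e$, and in the base point along the path from Step 1. So the weights $J_n$ at $\hat y(t)$ and $\tilde y(t)$ differ by $O(A\varepsilon)$. They are bounded below in terms of $n$, so their ratio is at most 2 for small $\varepsilon$. By Lemma 2(b), the interval $I$ contributes at most
$$C[J_n]_{\hat y}\,\lambda^{-\beta n}\varepsilon^\beta\|h\|_{u,A}+C_n\varepsilon^\alpha\|h\|_s.$$
Each $I$ is the first interval of a component of $W\setminus\mathcal S_n^-$ or of $\tilde W\setminus\mathcal S_n^-$. In (5), bound the point value by twice the supremum of $J_n$ on the corresponding piece. This gives $\sum_I[J_n]_{\hat y}\le C(Z_n(W)+Z_n(\tilde W))$, and (7) follows. ∎

**Proof of Theorem A(a).** Take suprema in Proposition 6. For the stable norm, use the second bound in (6) when $|W|\le\delta_n$ and the first bound otherwise. We obtain
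$$\begin{aligned}
|\mathcal L^nh|_w&\le CZ_n|h|_w,\\
\|\mathcal L^nh\|_s&\le C\rho^n\|h\|_s+C_n|h|_w,\\
\|\mathcal L^nh\|_{u,A_n}&\le C\lambda^{-\beta n}Z_n\|h\|_{u,A_n}+C_n\|h\|_s.
\end{aligned}\tag{8}$$
Together with Lemma 4, this shows that $\mathcal L$ is a bounded operator on $\mathcal B$.

Let $\Lambda=\max\{1,\limsup Z_n^{1/n}\}$, which is finite by Lemma 5. Take any $\theta>\max\{\rho,\Lambda\lambda^{-\beta}\}$. Choose $N$ so that $C\rho^N$ and $C\lambda^{-\beta N}Z_N$ are at most $\theta^N/4$. For small $b>0$, the equivalent norm $\|h\|_*=\|h\|_s+b\|h\|_{u,A_N}$ satisfies
$$\|\mathcal L^Nh\|_*\le\tfrac12\theta^N\|h\|_*+C_N|h|_w.\tag{9}$$
Apply (9) and (4) to the probability density $h=\mathcal L^k1$. This gives
$$\|\mathcal L^{k+N}1\|_*\le\theta^N\|\mathcal L^k1\|_*+C_N.\tag{10}$$

If $\Lambda>1$, we could take $1<\theta<\Lambda$. Then (10) and Lemma 5 would give $Z_n\le C\theta^n$, a contradiction. So $\Lambda=1$, and any $\theta\in(\tau,1)$ is allowed. Now (10) and Lemma 5 show that $Z_n$ is bounded. This proves the first inequality in (1), and iterating (9) proves the second.

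Hennion's theorem [H] states the following. If the unit ball is totally bounded for a continuous norm $|\cdot|_w$, and $\|\mathcal L^nh\|\le C\theta^n\|h\|+C_n|h|_w$ for all $n$, then the essential spectral radius is at most $\theta$. Here it is therefore at most $\tau$.

By (1), the powers of $\mathcal L$ are bounded, which excludes peripheral Jordan blocks. Since $\langle\mathcal L^n1,1\rangle=1$, the spectral radius is 1. ∎

## 6. Invariant measures

Let $|z|=1$, and let $\Pi_z$ be the spectral projection onto $\mathbb V_z=\ker(\mathcal L-z)$. Part (a) gives, in operator norm,
$$\sum_{k<n}z^{-k}\mathcal L^k=n\Pi_z+O(1).\tag{11}$$
In particular, $p_n\to\bar\mu:=\Pi_11$.

**Lemma 7.** *Let bounded functions $h_n\ge0$ converge to $h$ in $\mathcal B$. Then $h$ is a measure that gives mass at most $C\|h\|r^{1+\alpha}$ to balls of radius $r$. If $\phi$ is bounded, Borel, and continuous off a set of Hausdorff dimension at most 1, then $\int\phi h_n\,dm\to\int\phi\,dh$. In particular, $\mathcal L^kh=T^k_*h$.*

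*Proof.* The positive measures $h_nm$ converge on $\mathrm{Lip}$, hence weakly. The bound of Lemma 3(a) passes to the limit on open balls. Thus $h$ vanishes on sets of dimension at most 1, and the portmanteau theorem applies to $\phi$. For the last claim, take $\phi=f\circ T^k$ with $f\in\mathrm{Lip}$. ∎

The last two conclusions also hold for complex $h_n\to h$ with $|h_n|\le Kp_n$, and $h$ then has bounded density with respect to $\bar\mu$. To see this, apply the lemma to $Kp_n\pm\operatorname{Re}h_n$ and $Kp_n\pm\operatorname{Im}h_n$. This covers $h=f\bar\mu$ and $h=\Pi_zf$ for $f\in\mathrm{Lip}$.

**Proof of (b).** By Lemma 7, $\bar\mu$ is an invariant probability measure. The set $(\mathcal S^\pm)_\varepsilon$ is covered by $C/\varepsilon$ balls of radius $2\varepsilon$, so it has measure at most $C\varepsilon^\alpha$. Invariance and (3) give the bound for $\mathcal S_n^\pm$. Finally, $\mathbb V_z=\Pi_z\mathrm{Lip}$, because $\mathrm{Lip}$ is dense and $\mathbb V_z$ is finite-dimensional. ∎

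Let $E_z$ be the $z$-eigenspace of the unitary operator $v\mapsto v\circ T^{-1}$ on $L^2(\bar\mu)$, with orthogonal projection $\pi_z$. We have just shown that $\mathbb V_z\subset(E_z\cap L^\infty)\bar\mu$. Conversely, the mean ergodic theorem gives $\Pi_z(f\bar\mu)=(\pi_zf)\bar\mu$ for $f\in\mathrm{Lip}$. So $\pi_z\mathrm{Lip}$ is finite-dimensional, and being dense in $E_z$ it equals $E_z$. Therefore
$$\mathbb V_z=E_z\,\bar\mu,\qquad E_z\subset L^\infty(\bar\mu).\tag{12}$$

**Proof of (c).** Since $E_1$ is finite-dimensional, $\bar\mu=\sum c_i\nu_i$ has finitely many ergodic components, with $c_i>0$. By (12), they form a basis of $\mathbb V_1$.

Let $f\in\mathrm{Lip}$ be real, and put $\bar f_n=\frac1n\sum_{k<n}f\circ T^k$. Define
$$w_j=\langle\Pi_1(f\mathcal L^j1),f\rangle,\qquad w=\langle\Pi_1(f\bar\mu),f\rangle=\sum c_i\nu_i(f)^2.$$
For $j\le k$ we have $\int f\circ T^j\cdot f\circ T^k\,dm=\langle\mathcal L^{k-j}(f\mathcal L^j1),f\rangle$. Sum over the larger index using (11). For $n\le N$ this gives
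$$nN\int\bar f_n\bar f_N\,dm=\sum_{j<n}(n+N-2j-1)w_j+O(n)=nNw+O(N).$$
The last step is summation by parts, since by (11) the partial sums of $w_j-w$ are bounded.

It follows that $\int(\bar f_n-\bar f_N)^2dm=O(1/n)$. So $\bar f_n$ has a limit $f^+$ in $L^2(m)$, and $\sum_k\int(\bar f_{k^2}-f^+)^2dm<\infty$. Hence $\bar f_n\to f^+$ almost everywhere along the squares. As $f$ is bounded, the full sequence converges almost everywhere. Moreover,
$$\int f^+dm=\sum c_i\nu_i(f),\qquad\int(f^+)^2dm=\sum c_i\nu_i(f)^2.\tag{13}$$

Choose real $\varphi_i\in\mathrm{Lip}$ with $\nu_j(\varphi_i)=\delta_{ij}$. Applying (13) to $f-\sum\nu_i(f)\varphi_i$ shows that $f^+=\sum\nu_i(f)\varphi_i^+$ almost everywhere. Let $f$ run through a countable uniformly dense set. We find that the empirical measures of almost every $x$ converge to $\sum\varphi_i^+(x)\nu_i$.

This limit is a probability measure and the $\nu_i$ are mutually singular. So $\varphi_i^+\ge0$ and $\sum\varphi_i^+=1$. By (13), $\int\varphi_i^+dm=c_i=\int(\varphi_i^+)^2dm$. Thus $\varphi_i^+$ is almost everywhere 0 or 1. It is therefore the indicator of the basin $\Omega_i$, and $m(\Omega_i)=c_i$. These basins cover almost all of $M$, so there are no other physical measures. ∎

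**Proof of (d).** If $0\ne v\in E_z$, then $0\ne v^k\in E_{z^k}$. The peripheral spectrum is finite, so it consists of roots of unity.

By (12), the ergodic components of $(T^q,\bar\mu)$ form a basis of $\bigoplus_{z^q=1}\mathbb V_z$. They are the physical measures of $T^q$. Indeed, the proof of (c) applies to $T^q$ with $m$ replaced by the equivalent measure $p_qm$, whose averages under $T^q$ converge to $\bar\mu$.

These components depend only on the space $\bigoplus_{z^q=1}E_z$, for which there are finitely many possibilities. When $q$ is a multiple of the orders of all peripheral eigenvalues, they form a basis of $\mathbb V$, and $\mathcal L=T_*$ permutes them. A cycle of length $r$ contributes exactly the $r$-th roots of unity. ∎

## 7. Correlations

For $f,g\in\mathrm{Lip}$, Lemma 7 gives
$$F_{f,g}(z)=\langle(1-z\mathcal L)^{-1}(f\bar\mu),g\rangle.$$
With $m$ in place of $\bar\mu$, the series equals $\langle(1-z\mathcal L)^{-1}f,g\rangle$. If $\zeta$ is an eigenvalue with spectral projection $\Pi$, the residue of $(1-z\mathcal L)^{-1}$ at $1/\zeta$ is $-(\mathcal L|_{\Pi\mathcal B})^{-1}\Pi$. Since $\mathrm{Lip}$ is dense in $\mathcal B$ and separates its points, this proves (e) for Lipschitz observables. The next lemma serves only to extend it to $C^\beta$.

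**Lemma 8.** *For $f,g\in\mathrm{Lip}$ and $h\in\mathcal B$,*
$$|\langle\mathcal L^nh,g\rangle|\le C|h|_w\big(\sup|g|+\lambda^{-n}|g|_{\rm Lip}\big),\qquad\|f\bar\mu\|\le C|f|_{C^\beta}.$$

*Proof.* Lemma 3(a) gives $|\langle\mathcal L^nh,g\rangle|\le C|g\mathcal L^nh|_w$. The first bound then follows from Lemma 2(a), because
$$\sum_V[J_n\cdot g\circ T^n]_V\le CZ_n\sup|g|+C_0\lambda^{-n}\int_W|g'|.$$

For the second bound, take $h\ge0$ and put
$$Q_A(h)=\sup\varepsilon^{-\beta}\Big|\int_Wh\phi-\int_{\tilde W}h\phi\Big|.$$
The supremum is over the pairs defining $\|h\|_{u,A}$ and over $\phi$ with $|\phi|_{C^\beta(W)}\le1$, carried to $\tilde W$ by the common parameter.

Use the curves $\hat y,\tilde y$ from the proof of Proposition 6, now with weights $J_n\cdot\phi\circ T^n$. These weights differ by at most $C_n\varepsilon^\beta$ at corresponding points. Since $h\ge0$, this difference and the discarded arcs contribute at most $C_n\varepsilon^\beta\|h\|_s$.

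Cut each $\hat y$ into arcs of length at most $\frac12$, as in Lemma 2. On each arc the weight has $C^\beta$ norm at most $C\sup J_n$. By Step 3, these suprema sum to at most $CZ_n\le C$. Hence
$$Q_{A_n}(\mathcal L^nh)\le C\lambda^{-\beta n}Q_{A_n}(h)+C_n\|h\|_s.$$
The $Q_A$ are equivalent and $Q_1(1)<\infty$. Iterating with one large $n$ gives $\sup_kQ_1(\mathcal L^k1)<\infty$.

Now take $\phi=f|_W$. Using positivity and $|f(\tilde\gamma)-f(\gamma)|\le\varepsilon^\beta|f|_{C^\beta}$, we get $\|f\mathcal L^k1\|\le C|f|_{C^\beta}$. Average over $k$ and pass to the limit. ∎

**End of the proof of (e).** Let $f\in\mathrm{Lip}$ and $g\in C^\beta$. Smoothing at the scales $\lambda^{-j}$ gives $g=\sum_{j\ge0}g_j$, with
$$\sup|g_j|+\lambda^{-j}|g_j|_{\rm Lip}\le C\lambda^{-\beta j}|g|_{C^\beta}.$$
For $|z|<1$,
$$F_{f,g}(z)=\sum_j\Big(\sum_{n<j}z^n\bar\mu(f\cdot g_j\circ T^n)+z^j\langle\mathcal L^j(1-z\mathcal L)^{-1}(f\bar\mu),g_j\rangle\Big).$$

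Fix $1<R<1/\tau$. Let $P$ be a polynomial of least degree that clears the poles of $(1-z\mathcal L)^{-1}$ in $|z|\le R$. By Lemma 8, $P(z)$ times the $j$-th term is bounded on this disc by $C(j+1)(R\lambda^{-\beta})^j|f|_{C^\beta}|g|_{C^\beta}$. So $PF_{f,g}$ is holomorphic in $|z|<R$, and
$$|P(z)F_{f,g}(z)|\le C|f|_{C^\beta}|g|_{C^\beta}.\tag{14}$$
Every $f\in C^\beta$ is a uniform limit of Lipschitz functions with $C^\beta$ norm at most $C|f|_{C^\beta}$. Montel's theorem extends the conclusion to such $f$. ∎

**Proof of (f).** The statements about eigenvalues follow from (c) and (d). Suppose every $(T^q,\bar\mu)$ is ergodic. Then $\mathcal L^nh\to\langle h,1\rangle\bar\mu$. This gives mixing for Lipschitz functions, and hence in $L^2(\bar\mu)$.

Apply Cauchy's estimate to (14) with $P(z)=1-z$ and $R=1/\sigma$. Successive correlations then differ by at most $C\sigma^n|f|_{C^\beta}|g|_{C^\beta}$, and summing gives the stated decay. Since $\beta$ may be arbitrarily small, this covers all Hölder observables.

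For the central limit theorem we use Nagaev's method [HH]. Let $f$ be real with $\bar\mu(f)=0$, and put $S_nf=\sum_{k<n}f\circ T^k$. If $f\in\mathrm{Lip}$, the operator $\mathcal L_th=\mathcal L(e^{itf}h)$ is analytic in $t$. Lemma 7 and perturbation theory for a simple eigenvalue give, for small $t$,
$$\bar\mu(e^{itS_nf})=\langle\mathcal L_t^n\bar\mu,1\rangle=\zeta(t)^n(1+O(t))+O(\sigma^n).$$
Here $\zeta$ is analytic, $\zeta(0)=1$ and $\zeta'(0)=i\bar\mu(f)=0$. So the characteristic function of $S_nf/\sqrt n$ tends to $e^{\zeta''(0)t^2/2}$, which proves the theorem for $f$.

If $f$ is only Hölder, take $\beta$ below its exponent, and take centred Lipschitz functions $f_k\to f$ in $C^\beta$. Decay of correlations gives
$$\|S_n(f-f_k)\|_{L^2(\bar\mu)}\le C\sqrt n\,|f-f_k|_{C^\beta}.$$
Thus $S_nf_k/\sqrt n\to S_nf/\sqrt n$ in $L^2$, uniformly in $n$, and the central limit theorem passes to $f$. This completes the proof of Theorem A. ∎

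## 8. Stability

We consider families of operators $\mathcal K$ of two kinds. Each operator has a *size* $\Delta$. All other constants are uniform over the family.

**Deterministic and random perturbations.** Let
$$\mathcal Kh=\int\mathcal L_{T_\omega}(g_\omega h)\,d\mathbb P(\omega),$$
with all data measurable in $\omega$, and with $g_\omega\ge c$, $|g_\omega|_{C^1}\le C$ and $\int g_\omega\,d\mathbb P=1$. The maps $T_\omega$ share with $T$ the cones and constants of (A1), the derivative bounds, and the transversality bound of Lemma 1(b) for $n=1$.

Assume that, outside $(\mathcal S^-)_\varepsilon$, each $T_\omega^{-1}$ is defined and $\varepsilon$-close to $T^{-1}$ in $C^1$. This is how closeness is used in [DL, Lemma 6.1]. Put $\Delta=\varepsilon^\beta$.

For a composition $T_{\omega_n}\circ\dots\circ T_{\omega_1}$, let $G$ be the product of the weights $g_{\omega_k}$ along the orbit. We assume the uniform version of (A3):
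$$\int\sum_V\sup_VG\;d\mathbb P^{n_0}\le L^{n_0}\quad\text{whenever }|W|\le\delta.\tag{U}$$
Here $V$ runs over the pieces of the preimage of $W$ under the $n_0$-fold composition. If $g_\omega$ does not depend on the point, (U) follows from (A3) for these compositions. The general case is discussed in §9.

**Holes.** Let $H$ be open, let $\mathcal Kh=1_{M\setminus H}\,\mathcal L(1_{M\setminus H}h)$, and take $\beta\le\alpha/2$. Assume that $\partial H$ is a finite union of $C^1$ arcs. For $|W|\le1$, assume that $W\cap(\partial H)_\varepsilon$ is covered by $C$ subarcs of length at most $C\varepsilon^{1/2}$.

This follows from (H1) of [DL]. Where $\partial H$ is not transverse to the stable cone, (H1) makes its curvature exceed that of stable curves. Locally it is then a graph over $W$ with second derivative bounded away from zero.

Pieces now mean components that avoid the hole up to the given time. We assume (A3) for them, so $L$ includes the cuts made by the hole, as in [DL, Proposition 6.6]. If each stable curve of length at most 1 meets $H$ in at most $N_H$ arcs, each of length at most $r$, put $\Delta=N_Hr^\alpha$.

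**Theorem B.** *Let $\sigma\in(\tau,1)$ not be the modulus of an eigenvalue of $\mathcal L$, and let $0<\eta<1-\log\sigma/\log\tau$. Let $\Gamma_0$ be the circle $|z|=\sigma$, and let $\Gamma_1,\dots,\Gamma_k$ be small disjoint circles around the eigenvalues outside it. For small $\Delta$, the spectrum of $\mathcal K$ on $\mathcal B$ lies inside these circles. The corresponding spectral projections satisfy*
$$|(P_j^{\mathcal K}-P_j^{\mathcal L})h|_w\le C\Delta^\eta\|h\|,\qquad\operatorname{rank}P_j^{\mathcal K}=\operatorname{rank}P_j^{\mathcal L}\ \ (j\ge1),\qquad\|\mathcal K^nP_0^{\mathcal K}\|\le C\sigma^n.$$

*In the case of holes, suppose every $(T^q,\bar\mu)$ is ergodic. Then $\mathcal K^n1/\langle\mathcal K^n1,1\rangle$ converges to a conditionally invariant probability measure $\nu_H$, and $|\nu_H-\bar\mu|_w\le C\Delta^\eta$.*

*Proof. Step 1: Lemmas 4 and 5 and the estimates (8) hold uniformly for $\mathcal K$.*

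In the random case, Lemma 1 holds for every composition. Replace $J_n$ by $J_nG$ as the weight in (2) and in $Z_n(W)$. The derivative of $\log G$ along a piece is at most $C\sum\mu_+^k$ in modulus, so (5) persists. Also $G\ge c^n$, and $G$ changes by $O(\varepsilon)$ between $\hat y(t)$ and $\tilde y(t)$. Thus (6) and (7) hold for each composition. Integrate them, and redefine $Z_n(W)$ as its average over $\mathbb P^n$. Lemma 5 then follows from (U) and Fubini's theorem. The approximation in Lemma 4 is uniform in $\omega$, so it too can be integrated.

For holes, sum over the surviving pieces only. The proof of Lemma 1(b) applies to $X_n=\mathcal S_n^-\cup\bigcup_{k\le n}T^k\partial H$, with $\varepsilon^{1/2}$ in place of $\varepsilon$. In Proposition 6, cut also where either curve starts or stops surviving. If only one of $\gamma(t),\tilde\gamma(t)$ survives, then $\gamma(t)\in(X_n)_{C\varepsilon}$. Such parameters form $O(1)$ intervals of length $O(\varepsilon^{1/2})$. They contribute $O(\varepsilon^{\alpha/2})\|h\|_s$, which suffices because $\beta\le\alpha/2$. The intervals where both curves survive are treated as before. In Lemma 4, cut off near $X_1$. The two bounds there become $C\min\{|W|,r^{1/2}\}$ and $C\min\{\varepsilon,r\}^{1/2}$, so again $\|e_r\|\to0$.

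*Step 2: $|(\mathcal K-\mathcal L)h|_w\le C\Delta\|h\|$.*

For holes, $(\mathcal L-\mathcal K)h=1_{H\cup TH}\,\mathcal Lh$. The set $W\cap(H\cup TH)$ splits into at most $CN_H$ arcs of length at most $r$. Each contributes at most $r^\alpha\|\mathcal Lh\|_s$.

In the random case, $(\mathcal K-\mathcal L)h=\int(\mathcal L_{T_\omega}-\mathcal L)(g_\omega h)\,d\mathbb P$. Discard the arcs covering $W\cap(\mathcal S^-)_\varepsilon$, at a cost of $C\varepsilon^\alpha\|h\|$. On each remaining arc, $T^{-1}\gamma$ and $T_\omega^{-1}\gamma$ are $(C\varepsilon,1)$-close, and their weights $J_1$ differ by at most $C\varepsilon$. Lemma 2(b) gives the claim.

*Step 3: uniform Lasota–Yorke inequalities.*

By Step 2 and telescoping, $|\mathcal K^k1-\mathcal L^k1|_w\le C_k\Delta$. So Lemma 5 gives $Z_N\le C$ for $\mathcal K$, with $C$ independent of $N$, once $\Delta$ is small in terms of $N$. Given $\theta\in(\tau,\sigma)$ and $R>1$, we can therefore fix $N$ such that $\mathcal K$ satisfies both (9) and $|\mathcal K^Nh|_w\le R^N|h|_w$. Iterating gives
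$$|\mathcal K^nh|_w\le CR^n|h|_w,\qquad\|\mathcal K^nh\|\le C\theta^n\|h\|+CR^n|h|_w.\tag{15}$$

*Step 4: conclusion.*

We use the theorem of Keller and Liverani [KL, Theorem 1 and Corollary 1]. Suppose the unit ball is totally bounded for $|\cdot|_w$, the operators $\mathcal L$ and $\mathcal K$ satisfy (15), and the bound of Step 2 holds. Let $X\subset\{|z|\ge\sigma\}$ be compact and disjoint from the spectrum of $\mathcal L$. Then, for small $\Delta$, the resolvents $(z-\mathcal K)^{-1}$ exist and are uniformly bounded on $X$, and
$$|((z-\mathcal K)^{-1}-(z-\mathcal L)^{-1})h|_w\le C\Delta^\eta\|h\|\quad\text{for each }\eta<\frac{\log(\sigma/\theta)}{\log(R/\theta)}.$$
Moreover, the spectral projections for small circles around the eigenvalues of $\mathcal L$ in $|z|>\sigma$ have equal ranks.

Take $\theta$ near $\tau$ and $R$ near 1. Integrating over the circles $\Gamma_j$ proves the first part of the theorem.

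For the last part, choose $\sigma$ so that 1 is the only eigenvalue of $\mathcal L$ outside $\Gamma_0$. Then $\mathcal K^n=\vartheta^nP_1^{\mathcal K}+O(\sigma^n)$, with $|\vartheta|>\sigma$ and $\langle P_1^{\mathcal K}1,1\rangle=1+O(\Delta^\eta)$. So the normalized densities converge in $\mathcal B$ to
$$\nu_H=P_1^{\mathcal K}1/\langle P_1^{\mathcal K}1,1\rangle,$$
and $|\nu_H-\bar\mu|_w\le C\Delta^\eta$. By Lemma 7, $\nu_H$ is a probability measure whose image under the open system is $\mathcal K\nu_H=\vartheta\nu_H$. ∎

## 9. Comparison with the wording of [DL]

**1. Poles.** In [DL, Theorem 2.8(6)] the poles for $\bar\mu$ are said to correspond exactly to the eigenvalues. The qualification in Theorem A(e) is necessary, as the following example shows.

Write two tori as $\mathbb T_1=S^1\times[0,1)$ and $\mathbb T_2=S^1\times[1,2)$. Let $T$ first apply $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^2$ on each torus. Let it then map the second coordinate affinely, taking $[0,1)$ onto $[0,1+s)$ and $[1,2)$ onto $[1+s,2)$. For small $s\ge0$, the hypotheses hold uniformly with $L=3$ and $\alpha=\frac14$.

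Take $s>0$ small. On $\mathbb T_1$ we have $\mathcal L^n1=\zeta^n$ with $\zeta=(1+s)^{-1}$, so $\zeta$ is an eigenvalue. Theorem B, applied at $s=0$, shows that it is simple. Its eigenvector therefore pairs nontrivially with $1_{\mathbb T_1}$. But $\bar\mu(\mathbb T_1)=0$, so $F_{f,1_{\mathbb T_1}}=0$ for every $f$. Hence the projection for $\zeta$ vanishes on $\mathrm{Lip}\cdot\bar\mu$, and $\zeta$ gives no pole.

**2. The stability exponent.** The bound in [DL, Theorem 2.13] is printed as $\varepsilon^\eta$. Its proof, from their Lemma 6.2 and [KL], gives $\varepsilon^{\beta\eta}$, which is the bound proved here.

**3. Position-dependent noise.** The proof of [DL, Lemma 6.3] averages $g_\omega$ at a preimage point as though that point were independent of $\omega$. Condition (U) makes the required uniformity explicit, and I do not claim Theorem B without it.

For example, take $n_0=1$ as in [DL]. Suppose the pieces of a short curve lie, at most one each, within $O(\delta+\varepsilon)$ of $L$ points independent of $\omega$. In other words, $L$ counts the nearby inverse branches. Then $\int g_\omega\,d\mathbb P=1$ gives (U) with $L+O(\delta+\varepsilon)$. This suffices, because the conditions on $\sigma$ and $\eta$ are strict.

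**4. Holes.** We read "unique SRB measure" in [DL, Theorem 2.18(2)] as applying to every power of $T$. Otherwise the normalized densities can oscillate, for instance when $T$ exchanges two tori and the hole lies in one of them.
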